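\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Ca}{{\mathcal{C}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Calabi flow with small energy]{A small energy theorem for the Calabi flow on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a compact complex surface, in any K\"ahler class containing a metric of constant scalar curvature, the Calabi flow with small initial energy exists for all time and converges exponentially. No bound on the curvature, the Sobolev constant or the potential of the initial metric is assumed. We align K\"ahler metrics by the automorphism that minimizes an elastic energy of their volume forms, and show that the resulting distance to the constant scalar curvature metric is at most a constant times the square root of the Calabi energy. We then show that a metric of small energy cannot collapse at the scale of its curvature.
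\end{abstract}


\maketitle

\section{Introduction}

The problem of deforming a K\"ahler metric to a best metric in its cohomology class goes back to Calabi \cite{Calabi}. He measured the deviation of the scalar curvature $S_\eta$ of a K\"ahler form $\eta$ from its average $\bar S$ by the \emph{Calabi energy}, and proposed to decrease this energy by the \emph{Calabi flow}. On a complex surface $X$ these are
\[
\Ca(\eta)=\int_X (S_\eta-\bar S)^2\,\eta^2 \qquad\text{and}\qquad \frac{\partial\eta}{\partial t}=\ddb S_\eta .
\]
Chen conjectured that the flow exists for all time. In the picture proposed by Donaldson \cite{Donaldson}, it then converges to a constant scalar curvature K\"ahler (cscK) metric whenever the class contains one.

In complex dimension two the energy is scale invariant. For such a flow the first question is whether small energy prevents singularities, as it does for the Willmore flow \cite{KS}. To our knowledge this has remained open for the Calabi flow. The obstacle is that the energy gives no evident control of the Sobolev constant. A region of large curvature costs very little energy if it is also collapsed.

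In this paper we answer the question for every cscK surface. Let $\omega$ be a cscK metric on $X$. We show that there are constants $\epsilon,C>0$, depending only on $(X,\omega)$, such that the following hold for all K\"ahler forms $\eta$ in the class of $\omega$.
\begin{enumerate}\itemsep 2pt
\item The distance from $\eta$ to $\omega$, measured modulo automorphisms as in Section~\ref{align}, is at most $C\sqrt{\Ca(\eta)}$ (Theorem~\ref{linear}).
\item Every sequence with $\Ca\to0$ converges to $\omega$ modulo automorphisms, in every $L^p$ with $p<\infty$ (Theorem~\ref{compact}).
\item If $\Ca(\eta)\le\epsilon^2$, the Calabi flow starting at $\eta$ exists for all time and converges smoothly and exponentially to a cscK metric (Theorem~\ref{flow}).
\item Whatever the initial energy, a flow that survives beyond a time proportional to its initial K-energy exists for all time and converges (Corollary~\ref{late}).
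\end{enumerate}
We do not exclude singularities at earlier times for flows of large energy, so the full conjecture of Chen is not decided here.

Our method starts from a construction of Hass and Koehl \cite{HK} for comparing the shapes of genus-zero surfaces. They measure a conformal map by the $L^2$ distance of its dilation from $1$. Because area is preserved, minimizing this elastic energy is the same as maximizing the integral of the dilation. That integral tends to zero along divergent sequences of M\"obius transformations, so an optimal alignment exists and defines a metric. We replace the dilation by the square root of a K\"ahler volume form, and the M\"obius group by the automorphism group. On a complex surface the elastic energy then turns out to control the whole metric tensor. The optimal alignment also removes the kernel of the linearized equation, which is what gives (1) and the exponential convergence in (3).

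The remaining work is to pass to small scales. We show that a metric of small energy is nearly Euclidean, in an integral sense and in suitable holomorphic coordinates, around every point and at every small scale. This takes the place of a bound on the Sobolev constant.

\subsection{Prior work}

Chru\'sciel proved existence and convergence of the flow on Riemann surfaces \cite{Chrusciel}. Chen and He established short time existence in all dimensions, showed that the flow continues while the Ricci curvature is bounded, and proved convergence for initial metrics close to a cscK metric in a H\"older norm \cite{CH1}. He and Zeng weakened this to closeness in $L^\infty$ \cite{HZ}. The Calabi energy is at the level of the $W^{2,2}$ norm of the metric, which in real dimension four does not control the $L^\infty$ norm.

The closest results on small energy are those of Tosatti and Weinkove \cite{TW} and of Chen and He \cite{CH2}. The first treats $c_1=0$, and certain classes with $c_1<0$, under additional bounds on the initial metric. The second analyzes singularities on surfaces assuming a bound on the Sobolev constant, and verifies that assumption for small energy in certain classes on toric Fano surfaces.

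Li, Wang and Zheng proved convergence on surfaces assuming that the flow exists for all time \cite{LWZ}. Li, Zhang and Zheng showed that in dimension $n$ the flow continues while the scalar curvature is bounded in $L^p$ for some $p>n$ \cite{LZZ}. We work at the critical exponent $p=n=2$, where the required smallness is preserved by the flow. Streets constructed weak solutions for all time \cite{Streets2}, and Berman, Darvas and Lu proved their convergence in a weak topology \cite{BDL1}.

Several of our tools have earlier sources. The $L^2$ geometry of square roots of K\"ahler volume forms is due to Calabi, and is studied in \cite{CR}. Estimate (1) is an analogue of the theorem of De Lellis and M\"uller on nearly umbilical surfaces \cite{DM}, and its proof follows the scheme of Bianchi and Egnell \cite{BE}. The use of an auxiliary Monge--Amp\`ere equation as a barrier is due to Chen and Cheng \cite{CC}. The way we then bound the potential follows an idea of Deruelle and Di Nezza. The repeated linear changes of coordinates in Section~\ref{scales} are modeled on work of Caffarelli \cite{Caffarelli}, which Cheng and Xu adapted to the complex equation \cite{CX}.

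\section{Aligning K\"ahler metrics}\label{align}

Throughout, $X$ is a compact connected complex surface and $\omega$ is a cscK metric with Ricci form $\rho$, scaled so that $\int_X\omega^2=1$. We write $\K$ for the set of K\"ahler forms in the class of $\omega$, and $G$ for the identity component of the group of biholomorphisms of $X$. The norms $\|\cdot\|_p$ refer to $\omega$, while $\|\cdot\|_\eta$ is the $L^2$ norm defined by $\eta$ and its volume form $\eta^2$. We put $\Delta_\eta=\tr_\eta\ddb$, $\Delta=\Delta_\omega$ and $S_\eta=\tr_\eta\Ric(\eta)$. Real $(1,1)$-forms satisfy
\begin{equation}\label{wedge}
2\,\alpha\wedge\beta=\bigl(\tr_\eta\alpha\,\tr_\eta\beta-\langle\alpha,\beta\rangle_\eta\bigr)\,\eta^2 .
\end{equation}

For $\eta\in\K$ we write
\[
\eta=\omega_\phi=\omega+\ddb\phi,\qquad \eta^2=\lambda^2\omega^2=e^F\omega^2,\qquad T=\tr_\eta\omega .
\]
Then
\begin{equation}\label{basic}
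\Delta_\eta\phi=2-T,\qquad \Ric(\eta)=\rho-\ddb F,\qquad \Delta_\eta F=\tr_\eta\rho-S_\eta .
\end{equation}
The function $\lambda=\lambda_\eta$ is a unit vector in $L^2$. It plays the role of the dilation in \cite{HK}.

\medskip
{\bf Definition.} The \emph{overlap} and the \emph{elastic energy} of $\eta,\eta'\in\K$ are
\[
O(\eta,\eta')=\int_X\lambda_\eta\lambda_{\eta'}\,\omega^2,\qquad
E(\eta,\eta')=\|\lambda_\eta-\lambda_{\eta'}\|_2^2=2-2\,O(\eta,\eta').
\]
We set $\sigma=\sigma(\eta)=\sqrt{E(\eta,\omega)}$.
\medskip

Both quantities depend only on the two volume forms, so they are unchanged when both metrics are pulled back by the same element of $G$. Although $\sigma$ is defined by volume alone, it also measures anisotropy.

\begin{lemma}\label{aniso}
Let $\mu_1,\mu_2$ be the eigenvalues of $\eta\in\K$ relative to $\omega$. Then
\[
\int_X(\sqrt{\mu_1}-\sqrt{\mu_2})^2\,\omega^2=\sigma^2 .
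\]
Moreover $\|\eta-\omega\|_1\le C\sigma$ and $\|\eta-\omega\|_{3/2}\le C\sigma\,(1+\|\tr_\omega\eta\|_3^{1/2})$.
\end{lemma}
\begin{proof}
We have $\int(\mu_1+\mu_2)\,\omega^2=2\int\eta\wedge\omega=2$ and $\sqrt{\mu_1\mu_2}=\lambda$. So the integral equals $2-2\,O(\eta,\omega)$. The two estimates follow from H\"older's inequality and
\[
|\mu_j-1|\le\sqrt{\mu_j}\,|\sqrt{\mu_1}-\sqrt{\mu_2}|+|\lambda-1| .\qedhere
\]
\end{proof}

Our next goal is to minimize the elastic energy over $G$, which need not be compact. The following extends Lemma~2.2 of \cite{HK}.

\begin{lemma}\label{decay}
For $\eta,\eta'\in\K$, the overlap $O(g^*\eta,\eta')$ tends to $0$ as $g$ leaves every compact subset of $G$.
\end{lemma}
\begin{proof}
Since $\lambda_\eta$ and $\lambda_{\eta'}$ are bounded, we may take $\eta=\eta'=\omega$. Let $K\subset G$ be the identity component of the isometry group of $\omega$, and let $\mathfrak k$ be the algebra of Hamiltonian Killing fields. The Matsushima--Lichnerowicz theorem gives $G=K\exp(J\mathfrak k)$; see \cite[Section 6]{DR}. Hence $G=K\exp(J\mathfrak t)K$, where $\mathfrak t\subset\mathfrak k$ is maximal abelian. It suffices to treat $g=e_a=\exp(Ja)$ with $a\to\infty$ in $\mathfrak t$.

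Let $m:X\to\mathfrak t^*$ be a moment map, and let $\Gamma(x)$ be the Gram determinant at $x$ of a basis of $\mathfrak t$. The function $\Gamma$ vanishes only on a finite union of proper submanifolds, and this union is invariant under each $e_a$. Fix $x$ with $\Gamma(x)>0$. Up to a constant factor, the derivative of $a\mapsto m(e_ax)$ is the Gram matrix at $e_ax$. This matrix is definite, so the map is injective. Its image is bounded, and therefore
\[
\int_{\mathfrak t}\Gamma(e_ax)\,da<\infty .
\]
The integrand is Lipschitz in $a$, so it tends to $0$ as $a\to\infty$.

Now split $X$ according to whether $\Gamma(e_ax)\le\tau$, and apply the Cauchy--Schwarz inequality on each part. This gives
\[
O(e_a^*\omega,\omega)\le \mathrm{vol}\{\Gamma\le\tau\}^{1/2}+\mathrm{vol}\{x:\Gamma(e_ax)>\tau\}^{1/2}.
\]
The last term tends to $0$ as $a\to\infty$ by dominated convergence. The first tends to $0$ with $\tau$.
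\end{proof}

\subsection{A metric on the space of K\"ahler metrics}

Define
\[
d(\eta,\eta')=\inf_{g\in G}\sqrt{E(g^*\eta,\eta')} .
\]
We call $\eta$ \emph{aligned} if $\sigma(\eta)=d(\eta,\omega)$.

\begin{theorem}\label{metric}
The infimum is attained, and $d$ is a metric on $\K/G$. If $\eta$ is aligned and $u$ is a real function whose gradient with respect to $\omega$ is holomorphic, then
\begin{equation}\label{orth}
\int_X(\lambda_\eta-1)\,\Delta u\;\omega^2=0 .
\end{equation}
\end{theorem}
\begin{proof}
The overlap is a positive continuous function of $g$, so by Lemma~\ref{decay} it has a maximum. Symmetry and the triangle inequality are inherited from $L^2$, because $G$ preserves $E$. If $d(\eta,\eta')=0$, then some $g^*\eta$ has the same volume form as $\eta'$, and the two are equal by Calabi's uniqueness theorem.

Let $g_t\in G$ be the flow of the gradient of $u$. If $\eta$ is aligned, then $O(\eta,g_t^*\omega)$ is maximal at $t=0$. Its derivative there is a nonzero multiple of $\int\lambda_\eta\Delta u\,\omega^2$. Since $\int\Delta u\,\omega^2=0$, we obtain (\ref{orth}).
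\end{proof}

\section{Metrics of small energy}

In this section we show that an aligned metric of small Calabi energy is close to $\omega$. We first state the results on which this depends.

Let $\Ent(\eta)=\int_X F\,\eta^2$. Since $F\ge2(1-\lambda^{-1})$, we have $\sigma^2\le\Ent$. Let $\M$ be Mabuchi's K-energy, defined by $\M(\omega)=0$ and $\delta\M=-\int\delta\phi\,(S_\eta-\bar S)\,\eta^2$. It is $G$-invariant, and it is nonnegative \cite{BB}. The constants below depend only on $(X,\omega)$.

\begin{enumerate}\itemsep 2pt
\item[(T1)] For smooth $h>0$ with $\int h\,\omega^2=1$ there is a K\"ahler potential $v$ with $\omega_v^2=h\,\omega^2$ and $\sup v=0$ \cite{Yau}. The norm $\|v\|_\infty$ is bounded in terms of $\|h\|_2$ \cite{Kol1}. If $h_k$ is bounded in $L^2$ and tends to $1$ in $L^1$, then $v_k\to0$ uniformly \cite{Kol2}.
\item[(T2)] There is $\alpha>0$ such that $\int e^{-\alpha v}\omega^2\le C$ for all K\"ahler potentials with $\sup v=0$ \cite{Tian}.
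\item[(T3)] For every potential $\phi$ of $\eta$,
\[
\M(\eta)\le C\sqrt{\Ca(\eta)}\,\Bigl(\int_X\phi^2\,(\omega^2+\eta^2)\Bigr)^{1/2}.
\]
This is the inequality $\M\le\sqrt{\Ca}\,d_2(0,\phi)$ of \cite{Chen,BB}, combined with Darvas's estimate for the Mabuchi distance $d_2$ \cite{Darvas}.
\item[(T4)] If $\sup\phi=-1$ and $P=\|\phi\|_\eta$, then $\int\exp(c\,\phi^2/P)\,\omega^2\le C$. This is the case $n=p=2$ of the Moser--Trudinger inequality of Di Nezza, Guedj and Lu \cite{DGL}.
\item[(T5)] For each $\eta$ there is $g\in G$ with $\Ent(g^*\eta)\le C(1+\M(\eta))$. If $\M(\eta_k)\to0$, there are $g_k\in G$ with $\Ent(g_k^*\eta_k)\to0$.
\end{enumerate}

Statement (T5) collects the following facts. The difference $\M-\Ent$ is bounded in absolute value by $C(1+J)$, where $J$ is Aubin's functional, and $\M(\eta)\ge c\inf_gJ(g^*\eta)-C$ by \cite{BDL2}. This gives the first assertion. Sets of bounded entropy are relatively compact in the finite energy space $(\mathcal E^1,d_1)$ \cite{BBEGZ}. On this space $\M$ is lower semicontinuous and $\M-\Ent$ is continuous \cite{BDL1}, and every minimizer of $\M$ lies in the $G$-orbit of $\omega$ \cite{BDL2}. So any minimizing sequence has a subsequence that converges to $\omega$ after pulling back, and along it $\Ent\to0$.

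\begin{lemma}\label{entropy}
If $\eta_k$ is aligned and $\Ca(\eta_k)\to0$, then $\sigma(\eta_k)\to0$ and $\Ent(\eta_k)$ is bounded.
\end{lemma}
\begin{proof}
Jensen's inequality gives $\int b\,\eta^2\le\Ent(\eta)+\log\int e^b\omega^2$ for any function $b$. With $b=c\,\phi^2/P$, (T4) yields $P\le C(1+\Ent(\eta))$. By (T2) and (T3),
\[
\M(\eta)\le C\sqrt{\Ca(\eta)}\,(1+\Ent(\eta)).
\]
Both $\M$ and $\Ca$ are $G$-invariant. So (T5) gives $\M\le C\sqrt{\Ca}\,(1+\M)$, and hence $\M(\eta_k)\to0$.

Choose $g_k$ with $\Ent(g_k^*\eta_k)\to0$. Since $\eta_k$ is aligned, $\sigma(\eta_k)\le\sigma(g_k^*\eta_k)\to0$. The triangle inequality gives
\[
\sqrt{E(g_k^*\omega,\omega)}\le\sigma(\eta_k)+\sigma(g_k^*\eta_k)\to0 .
\]
By Lemma~\ref{decay} the $g_k$ stay in a compact set. Thus $\Ent(\eta_k)\le\Ent(g_k^*\eta_k)+C$.
\end{proof}

We will use the arithmetic-geometric mean inequality in the following form. For a K\"ahler potential $\psi$ and a function $b\ge0$,
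\begin{equation}\label{amgm}
\omega_\psi^2\ge b^2\eta^2\quad\Longrightarrow\quad\Delta_\eta\psi\ge2b-T .
\end{equation}

\begin{lemma}\label{density}
For a sequence as in Lemma~\ref{entropy}, $e^{|F_k|}$ is bounded in $L^p$ for every $p<\infty$. The potentials $\phi_k$, normalized by $\sup\phi_k=0$, tend to $0$ uniformly.
\end{lemma}
\begin{proof}
Fix $p\ge4$ and $\tau=\min(1,\alpha/p)$. Take $k$ so large that $\Ca(\eta_k)\le\tau^2$, and drop the index. The number $N=\int\sqrt{1+F^2}\,\eta^2$ is bounded, because the entropy is. Put
\[
a=|S_\eta-\bar S|/\tau,\qquad b=N^{-1/2}(1+F^2)^{1/4}.
\]
The smooth positive form $\frac12(a^2+b^2)\eta^2$ has mass at most $1$. By (T1) there is $\psi$ with $\sup\psi=0$ and $\omega_\psi^2\ge\frac12(a^2+b^2)\eta^2$. By (\ref{amgm}), $\Delta_\eta\psi\ge a+b-T$.

Choose $A$ with $|\tr_\eta\rho|\le(A-1)T$; this depends only on $\omega$. By (\ref{basic}),
\[
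\Delta_\eta(\pm F+\tau\psi-A\phi)\ge\tau b-|\bar S|-2A .
\]
So $|F|\le C_\tau$ at a maximum point of either function in parentheses. With $m=\inf\phi$ we conclude that, everywhere on $X$,
\begin{equation}\label{Fbound}
|F|\le C_\tau-\tau\psi+A(\phi-m).
\end{equation}

\begin{claim}
The number $m$ is bounded below independently of $k$.
\end{claim}
\begin{proof}
Assume $m<-2$. Let $\chi$ be a smooth cutoff equal to $1$ on $\{\phi\le m+1\}$ and supported in $\{\phi<m+2\}$, and put $h=\chi e^F$. By (\ref{Fbound}) and (T2), $\|h\|_4\le C$. The support of $h$ has volume at most $C/(|m|-2)$, since $\|\phi\|_1\le C$. So the number $\kappa=(2\|h\|_2)^{1/2}$ is small when $|m|$ is large.

Solve $\omega_v^2=(\kappa^{-2}h+c)\,\omega^2$ with $\sup v=0$, where the constant $c$ is determined by the total mass and lies in $[\frac12,1]$. By (T1), $\|v\|_\infty\le C_0$ with $C_0\ge1$ depending only on $\omega$. Suppose $\kappa C_0<1$. At a minimum point of $\phi-\kappa v$ we have $\phi<m+1$, so $h=e^F$ there. At the same point $\eta\ge\omega_{\kappa v}\ge\kappa\,\omega_v$. Hence
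\[
\eta^2\ge(h+c\kappa^2)\,\omega^2>\eta^2 ,
\]
a contradiction. So $\kappa\ge1/C_0$, which bounds $|m|$.
\end{proof}

Now (\ref{Fbound}) and (T2) bound $e^{|F|}$ in $L^p$. Finally $\|e^F-1\|_1\le2\sigma\to0$, so $\phi_k\to0$ uniformly by (T1).
\end{proof}

To compare two K\"ahler forms at a point we use
\[
\ell(\eta,\beta)=\max_j|\log\mu_j| ,
\]
where the $\mu_j$ are the eigenvalues of $\eta$ relative to $\beta$. This satisfies the triangle inequality.

\begin{theorem}\label{compact}
For every $p<\infty$ and $\delta>0$ there is $\epsilon>0$ such that every aligned $\eta\in\K$ with $\Ca(\eta)\le\epsilon^2$ satisfies
\[
\|e^{\ell(\eta,\omega)}-1\|_p\le\delta\qquad\text{and}\qquad\|\Ric(\eta)-\rho\|_\eta\le\delta .
\]
\end{theorem}
\begin{proof}
Consider an aligned sequence with $\Ca\to0$, again omitting the index. By Lemmas~\ref{aniso} and \ref{entropy}, $\eta\to\omega$ in measure. By (\ref{wedge}),
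\[
\|\Ric(\eta)\|_\eta^2=\Ca(\eta)+\bar S^2-2\int_X\rho\wedge\rho ,
\]
which is bounded. We also have the Chern--Lu inequality
\begin{equation}\label{chernlu}
\Delta_\eta\log T\ge-|\Ric(\eta)|_\eta-C_1T,
\end{equation}
where $C_1>0$ depends only on the curvature of $\omega$.

\begin{claim}\label{noconc}
We have $\|(T-8e)_+\|_\eta\to0$.
\end{claim}
\begin{proof}
Fix $A\ge4C_1$. By Lemma~\ref{density}, eventually $-1\le A\phi\le0$. Then $w=\log T-A\phi$ satisfies $T\le e^w\le eT$. Put $\chi=(e^w-8e)_+$. Where $\chi>0$ we have $T>8$, and so
\[
\Delta_\eta w\ge-|\Ric(\eta)|_\eta+(A-C_1)T-2A\ge-|\Ric(\eta)|_\eta+\tfrac12AT .
\]
Since $\chi$ is a nondecreasing function of $w$, we have $\int\chi\,\Delta_\eta w\,\eta^2\le0$. Using $\chi\le eT$, we get
\[
\frac{A}{2e}\|\chi\|_\eta^2\le\frac A2\int_XT\chi\,\eta^2\le\|\Ric(\eta)\|_\eta\,\|\chi\|_\eta .
\]
Thus $\|(T-8e)_+\|_\eta\le\|\chi\|_\eta\le C/A$, and $A$ is arbitrary.
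\end{proof}

The function $\tr_\eta\rho-\bar S$ tends to $0$ in measure, because $\tr_\omega\rho=\bar S$. It is bounded in absolute value by $C+C(T-8e)_+$, and $e^F$ is uniformly integrable. So Claim~\ref{noconc} gives $\|\tr_\eta\rho-\bar S\|_\eta\to0$. Apply (\ref{wedge}) to the exact form $\ddb F$ and use (\ref{basic}). We obtain
\[
\|\Ric(\eta)-\rho\|_\eta=\|\Delta_\eta F\|_\eta\le\sqrt{\Ca(\eta)}+\|\tr_\eta\rho-\bar S\|_\eta\to0 .
\]
This proves the second assertion.

For the first, put $h=|\Ric(\eta)-\rho|_\eta$ and fix $\tau\in(0,1]$. Eventually $\|h\|_\eta\le\tau$. There is then a potential $\psi$ with $\sup\psi=0$ and $\omega_\psi^2\ge\frac12(\tau^{-2}h^2+1)\eta^2$, so that $\tau\Delta_\eta\psi\ge h-T$. Since $|\Ric(\eta)|_\eta\le h+CT$, (\ref{chernlu}) gives
\[
\Delta_\eta(\log T+\tau\psi-A\phi)\ge T-2A
\]
for a suitable constant $A$. At a maximum point $T\le2A$. As $\phi$ is bounded, it follows that $T\le Ce^{-\tau\psi}$ on $X$. Since $\tau$ is arbitrary, (T2) shows that $T$ is bounded in every $L^p$. So is $\tr_\omega\eta=e^FT$, and hence so is $e^{\ell(\eta,\omega)}$. Together with convergence in measure, this gives $e^{\ell(\eta,\omega)}\to1$ in every $L^p$.
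\end{proof}

\subsection{A linear estimate}

We now use the orthogonality relation (\ref{orth}) to make this convergence quantitative.

\begin{theorem}\label{linear}
There is a constant $C$ such that
\[
d(\eta,\omega)\le C\sqrt{\Ca(\eta)}\qquad\text{for all }\eta\in\K .
\]
There is also $\epsilon>0$ such that $\M(\eta)\le C\,\Ca(\eta)$ whenever $\Ca(\eta)\le\epsilon^2$.
\end{theorem}
\begin{proof}
Suppose the first inequality fails. Then there is an aligned sequence with $\sigma>0$ and $\sqrt{\Ca}=o(\sigma)$. As $\sigma\le\sqrt2$, we have $\Ca\to0$, and Theorem~\ref{compact} applies. Put $\gamma=\eta-\omega=\ddb\phi$, where now $\int\phi\,\omega^2=0$. By Lemma~\ref{aniso} and H\"older's inequality,
\[
\|\gamma\|_{3/2}+\|e^F-1\|_{3/2}+\|F\|_1\le C\sigma,\qquad
\|\gamma\|_2^2\le\|\gamma\|_{3/2}^{4/3}\|\gamma\|_6^{2/3}=o(\sigma).
\]
Since $2\rho\wedge\omega=\bar S\omega^2$, the last equation in (\ref{basic}) can be written as
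\begin{equation}\label{scal}
2\,\ddb F\wedge\eta=2\rho\wedge\gamma-\bar S(e^F-1)\,\omega^2-(S_\eta-\bar S)\,\eta^2 .
\end{equation}
In $L^{3/2}$ the right side is $O(\sigma)$, and its last term is $o(\sigma)$.

Multiplying (\ref{scal}) by $F$ and integrating gives $\|dF\|_\eta^2\le C\sigma\|F\|_3$. The $L^p$ bounds on $e^{\ell(\eta,\omega)}$ give $\|dF\|_{12/7}\le C\|dF\|_\eta$. The Sobolev inequality of $\omega$ gives $\|F\|_3\le C(\|dF\|_{12/7}+\|F\|_1)$. Together these show that $F/\sigma$ is bounded in $W^{1,12/7}$.

After passing to a subsequence, $F/\sigma\to H$ strongly in $L^{5/2}$, and $\phi/\sigma\to u$ weakly in $W^{2,3/2}$. The ratios $(\lambda-1)/F$ and $(e^F-1)/F$ tend to $\frac12$ and $1$ in $L^{10}$. Hence
\[
(\lambda-1)/\sigma\to H/2\qquad\text{and}\qquad(e^F-1)/\sigma\to H\qquad\text{in }L^2 .
\]
In particular $\|H\|_2=2$.

The identity $(e^F-1)\,\omega^2=\Delta\phi\,\omega^2+\gamma\wedge\gamma$ shows that $H=\Delta u$. Now divide (\ref{scal}) by $\sigma$, integrate against a smooth function, and move $\ddb$ onto that function. In the limit, using (\ref{wedge}), we find
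\[
\Delta^2u+\langle\rho,\ddb u\rangle_\omega=0 .
\]
On a cscK manifold the left side is the Lichnerowicz operator \cite{Sz}. So $u$ is smooth and its gradient is holomorphic. Dividing (\ref{orth}) by $\sigma$ and passing to the limit gives $\int H^2\omega^2=0$, a contradiction.

For the second inequality we may assume that $\eta$ is aligned and $\int\phi\,\omega^2=0$. If $\epsilon$ is small, then Theorem~\ref{compact}, Lemma~\ref{aniso} and the first inequality give
\[
\|\phi\|_6\le C\|\Delta\phi\|_{3/2}\le C\sigma\le C\sqrt{\Ca(\eta)},\qquad \|e^F\|_{3/2}\le C .
\]
Now apply (T3).
\end{proof}

\section{Charts at small scales}\label{scales}

Theorem~\ref{compact} compares $\eta$ with $\omega$ at a fixed scale. In this section we carry the comparison down to all smaller scales. The Euclidean model is allowed to change from one scale to the next.

Let $B_r\subset\CC^2$ be the ball of radius $r$ about $0$, let $\omega_0$ be the Euclidean form, and let $\|\cdot\|_{p,B}$ be the $L^p$ norm for normalized Lebesgue measure on $B$. For a K\"ahler form $\eta$ defined near $\bar B_1$, put
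\[
\ell=\ell(\eta,\omega_0),\qquad R(\eta)^2=\int_{B_1}|\Ric(\eta)|_\eta^2\,\eta^2 .
\]
This integral is unchanged by scaling $\eta$ and by holomorphic changes of variables.

\medskip
{\bf Definition.} The form $\eta$ is \emph{$\delta$-flat} if $\|e^\ell-1\|_{8,B_1}\le\delta$.
\medskip

We use two further known results, in which the constants are absolute.
\begin{enumerate}\itemsep 2pt
\item[(T6)] For smooth $h>0$ on $\bar B_1$ there is a smooth plurisubharmonic $\psi$ that vanishes on $\partial B_1$ and solves $(\ddb\psi)^2=h\,\omega_0^2$ \cite{CKNS}. It satisfies $\|\psi\|_\infty\le C\|h\|_{2,B_1}^{1/2}$ \cite{Kol1}. If $\int h\,\omega_0^2\le2\tau^2$, then $\int e^{c|\psi|/\tau}\omega_0^2\le C$ \cite{ACKPZ}.
\item[(T7)] Let $a$ be a field of symmetric matrices on $B_1$ with eigenvalues in $[e^{-\ell},e^\ell]$, where $\|e^\ell\|_{8,B_1}\le2$. If $\mathrm{div}(a\nabla w)\ge0$, then $\sup_{B_{1/2}}w\le C\|w_+\|_{2,B_1}$. This is Trudinger's local boundedness theorem \cite{Trudinger,BS}, which applies because $\frac18+\frac18<\frac24$.
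\end{enumerate}

\begin{lemma}\label{maxprin}
Suppose that $\|e^\ell\|_{8,B_1}\le2$ and $R(\eta)\le\tau$, where $\tau>0$. There is a function $\psi$ with $\int_{B_1}e^{c|\psi|/\tau}\omega_0^2\le C$ such that, for every constant K\"ahler form $\beta$,
\[
\ell(\eta,\beta)\le C\|\ell(\eta,\beta)\|_{2,B_1}+|\psi|\qquad\text{on }B_{1/2}.
\]
If also $|\Ric(\eta)|_\eta\le1$, then $\|\psi\|_\infty\le C\tau^{1/3}$.
\end{lemma}
\begin{proof}
Let $\psi\le0$ be given by (T6) for $h\,\omega_0^2=(|\Ric(\eta)|_\eta^2+s)\,\eta^2$. Here $s\in(0,1]$ is so small that the total mass is at most $2\tau^2$. The arithmetic-geometric mean inequality gives $\Delta_\eta\psi\ge2|\Ric(\eta)|_\eta$.

Let $v\ne0$ be a constant vector or covector of type $(1,0)$. It is a holomorphic section, so the Bochner formula gives $\Delta_\eta\log|v|_\eta^2\ge-|\Ric(\eta)|_\eta$. Therefore
\[
w=\log\bigl(|v|_\eta^2/|v|_\beta^2\bigr)+\psi
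\]
satisfies $\ddb w\wedge\eta\ge0$ and $w\le\ell(\eta,\beta)$. Since $\eta$ is closed, the first inequality has divergence form. Its coefficient matrix is the adjugate of $\eta$, whose eigenvalues lie in $[e^{-\ell},e^\ell]$. Apply (T7) and take the supremum over $v$. Vectors bound the larger eigenvalue of $\eta$ relative to $\beta$, and covectors bound the reciprocal of the smaller one.

If $|\Ric(\eta)|_\eta\le1$, then $h\le2e^{2\ell}$ is bounded in $L^4$, while its $L^1$ norm is at most $C\tau^2$. By interpolation $\|h\|_{2,B_1}\le C\tau^{2/3}$, and (T6) gives the last assertion.
\end{proof}

\begin{lemma}\label{step}
There are absolute constants $\theta,\delta_0,c_0\in(0,\frac18)$ with the following property. If $\delta\le\delta_0$, the form $\eta$ is $\delta$-flat, and $R(\eta)\le c_0\delta$, then there is a complex linear isomorphism $L$ with $\theta L(\bar B_1)\subset B_1$ such that $\theta^{-2}(\theta L)^*\eta$ is $\delta$-flat.
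\end{lemma}
\begin{proof}
In this proof $C$ does not depend on $\theta$. Put $\gamma=\eta-\omega_0$ and
\[
q=\tr_{\omega_0}\gamma-\log(\eta^2/\omega_0^2)=\sum_j(\mu_j-1-\log\mu_j).
\]
Then $|\gamma|\le C(e^\ell-1)$ and $0\le q\le(e^\ell-1)^2$. So $\|\gamma\|_{2,B_1}\le C\delta$ and $\|q\|_{2,B_1}\le\delta^2$. Since $\gamma$ is closed, its components satisfy
\[
\Delta_{\omega_0}\gamma=\ddb\,\tr_{\omega_0}\gamma=-\Ric(\eta)+\ddb q .
\]
We have $|\Ric(\eta)|_{\omega_0}\le e^{2\ell}|\Ric(\eta)|_\eta(\eta^2/\omega_0^2)^{1/2}$, and hence $\|\Ric(\eta)\|_{4/3,B_1}\le CR(\eta)$.

Extend $\Ric(\eta)$ and $q$ by zero and take Newtonian potentials. This writes $\gamma=\gamma'+\gamma''$, where the components of $\gamma'$ are harmonic in $B_1$ and
\[
\|\gamma''\|_{2,B_1}\le C(\delta^2+c_0\delta),\qquad\|\gamma'\|_{2,B_1}\le C\delta .
\]
Let $\beta=\omega_0+\gamma'(0)$. This is a constant form within $C\delta$ of $\omega_0$. Considering separately the sets where $\ell\le1$ and $\ell>1$, we see that $\ell(\eta,\beta)\le C|\eta-\beta|+C(e^\ell-1)^2$. The gradient estimate for harmonic functions now gives
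\[
\|\ell(\eta,\beta)\|_{2,B_{4\theta}}\le a,\qquad\text{where}\quad a=C\theta\delta+C\theta^{-2}(\delta^2+c_0\delta).
\]

If $\delta_0$ is small in terms of $\theta$, then $a\le1$ and $\|e^\ell\|_{8,B_{4\theta}}\le1+C\theta^{-1/2}\delta\le2$. Rescale $B_{4\theta}$ to the unit ball and apply Lemma~\ref{maxprin} with $\tau=c_0\delta$. On $B_{2\theta}$ we get $\ell(\eta,\beta)\le Ca+|\psi|$. For small $\tau$, the exponential integrability of $\psi/\tau$ then gives
\[
\|e^{\ell(\eta,\beta)}-1\|_{8,B_{2\theta}}\le C(a+c_0\delta).
\]

Choose $L$ within $C\delta$ of the identity with $L^*\beta=\omega_0$. The set $\theta L(\bar B_1)$ lies in $B_{2\theta}$ and has comparable volume. So $\theta^{-2}(\theta L)^*\eta$ is $C(a+c_0\delta)$-flat. To make this number at most $\delta$, first choose $\theta$, and then $\delta_0$ and $c_0$.
\end{proof}

\begin{theorem}\label{charts}
For every $\zeta>0$ there are $\epsilon,r_0>0$ with the following property. Suppose that $\eta\in\K$ satisfies $\Ca(\eta)\le\epsilon^2$, and that $|\Ric(\eta)|_\eta\le r^{-2}$ on $X$ for some $r\le r_0$. Then for each $x\in X$ there are $s\in[\theta r,r]$ and a holomorphic embedding $\Phi:B_{1/2}\to X$ with $\Phi(0)=x$ and
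\[
e^{-\zeta}\omega_0\le s^{-2}\Phi^*\eta\le e^{\zeta}\omega_0 .
\]
\end{theorem}
\begin{proof}
The statement is $G$-invariant, so we may assume that $\eta$ is aligned. Fix $\delta\le\delta_0$. Choose $r_0$ so small that each $x$ is the center of a holomorphic embedding $\Phi_0$ of a neighborhood of $\bar B_1$ for which $\omega'=r_0^{-2}\Phi_0^*\omega$ satisfies
\[
e^{\ell(\omega',\omega_0)}\le1+\delta/4,\qquad R(\omega')\le c_0\delta/4 .
\]
We have the pointwise inequality $|\rho|_\eta^2\,\eta^2\le e^{4\ell(\eta,\omega)}|\rho|_\omega^2\,\omega^2$. So by Theorem~\ref{compact} there is $\epsilon>0$, independent of $x$, such that $r_0^{-2}\Phi_0^*\eta$ is $\delta$-flat and has $R\le c_0\delta$.

The quantity $R$ does not increase in the step of Lemma~\ref{step}, so that step can be repeated indefinitely. We obtain holomorphic embeddings $\Phi_j$, centered at $x$, such that $(\theta^jr_0)^{-2}\Phi_j^*\eta$ is $\delta$-flat and has $R\le c_0\delta$.

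Choose $j$ with $s=\theta^jr_0\in[\theta r,r]$. The form $s^{-2}\Phi_j^*\eta$ has Ricci curvature of norm at most $1$. Lemma~\ref{maxprin} with $\beta=\omega_0$ shows that it satisfies $\ell\le C\delta^{1/3}$ on $B_{1/2}$. It remains to take $C\delta^{1/3}\le\zeta$.
\end{proof}

\section{The Calabi flow}

Along the flow $\Ca$ is nonincreasing and $d\M/dt=-\Ca$. A smooth solution exists for a short time, and continues as long as its curvature is bounded \cite{CH1}. We normalize the norm of the curvature tensor so that $|\Ric|\le|\Rm|$.

We also use the smoothing estimate of Streets \cite{Streets1}, which requires no bound on the Sobolev constant; see also \cite{LWZ}. If a Calabi flow satisfies $|\Rm|\le2Q$ on $X\times[t-Q^{-2},t]$, then
\begin{equation}\label{smoothing}
|\nabla^k\Rm|\le A_k\,Q^{1+k/2}\qquad\text{at time }t,
\end{equation}
where $A_k$ depends only on $k$.

\begin{lemma}\label{gap}
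There is an absolute constant $\zeta>0$ such that a K\"ahler form on $B_{1/2}$ with
\[
e^{-\zeta}\omega_0\le\eta\le e^\zeta\omega_0,\qquad|\Rm|\le1,\qquad|\nabla\Rm|\le A_1
\]
satisfies $|\Rm|(0)<\theta^2$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $\zeta\to0$. The volumes of their small balls are uniformly bounded below. By the local Cheeger--Gromov compactness theorem, a subsequence converges near the center in $C^{2,1/2}$, in harmonic coordinates. The limit has nonzero curvature at its center. But the distance functions converge to the Euclidean one, so the limit is flat.
\end{proof}

\begin{theorem}\label{flow}
Let $(X,\omega)$ be a compact cscK surface. There are constants $\epsilon,\Lambda>0$ such that, for every $\eta_0\in\K$ with $\Ca(\eta_0)\le\epsilon^2$, the Calabi flow $\eta_t$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{curv}
|\Rm(\eta_t)|\le\Lambda\max(1,t^{-1/2}).
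\end{equation}
It converges exponentially in every $C^k$ to $g^*\omega$ for some $g\in G$.
\end{theorem}
\begin{proof}
Take $\zeta$ from Lemma~\ref{gap}, and then $\epsilon$ and $r_0$ from Theorem~\ref{charts}. Decrease $\epsilon$ so that Theorem~\ref{linear} also applies, and put $\Lambda=\max(2,r_0^{-2})$. We have $\Ca(\eta_t)\le\epsilon^2$ as long as the flow exists.

Suppose that (\ref{curv}) fails on a compact interval $[0,t_1]$ of existence. Let $(x,t)$ maximize $\min(t,1)^{1/2}|\Rm|$ on $X\times[0,t_1]$, and put $Q=|\Rm|(x,t)$. Then
\[
Q\ge r_0^{-2}\qquad\text{and}\qquad Q^{-2}\le\tfrac14\min(t,1).
\]
By maximality, $|\Rm|\le Q$ at time $t$ and $|\Rm|\le2Q$ on $X\times[t-Q^{-2},t]$. So (\ref{smoothing}) holds at time $t$.

Apply Theorem~\ref{charts} to $\eta_t$ at $x$, with $r=Q^{-1/2}$. Since $s^2Q\le1$, the form $s^{-2}\Phi^*\eta_t$ satisfies the hypotheses of Lemma~\ref{gap}. Its curvature at the center is $s^2Q\ge\theta^2$, a contradiction. This proves (\ref{curv}), and with it existence for all time.

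We now prove convergence. Theorem~\ref{linear} gives $d\M/dt\le-c\,\M$, so $\M(\eta_t)$ decays exponentially. So does the energy, since
\[
\Ca(\eta_{t+1})\le\int_t^{t+1}\Ca(\eta_{t'})\,dt'\le\M(\eta_t).
\]
For $t\ge2$ all derivatives of the curvature are bounded, by (\ref{curv}) and (\ref{smoothing}). Theorem~\ref{charts} with $r=\Lambda^{-1/2}$ bounds the volumes of balls of a fixed radius from below. Thus the metrics $\eta_t$ have uniformly bounded geometry, and interpolation gives
\[
\sup_X|\nabla^k(S_{\eta_t}-\bar S)|_{\eta_t}\le C_k\,\Ca(\eta_t)^{1/4}
\]
for every $k$. So $\partial_t\eta_t$ and all its covariant derivatives decay exponentially. Integrating in time, the metrics remain uniformly equivalent and converge exponentially in every $C^k$. The limit has zero Calabi energy. By Theorems~\ref{metric} and \ref{linear} it lies in the $G$-orbit of $\omega$.
\end{proof}

\subsection{Flows of large energy}

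The theorem confines the possible singularities of an arbitrary flow to a bounded interval of time.

\begin{corollary}\label{late}
Let $\eta_0\in\K$ be arbitrary. If the Calabi flow from $\eta_0$ exists beyond the time $\M(\eta_0)/\epsilon^2$, then it exists for all time and converges exponentially to a cscK metric.
\end{corollary}
\begin{proof}
Since $\Ca$ is nonincreasing and $\M\ge0$, we have $t\,\Ca(\eta_t)\le\M(\eta_0)$. So $\Ca(\eta_t)\le\epsilon^2$ at any time of existence beyond the stated one, and Theorem~\ref{flow} applies from then on.
\end{proof}

\section{Conclusions}

We have shown that small Calabi energy, with no further assumption, forces the Calabi flow on a cscK surface to exist for all time and converge. We aligned metrics by maximizing the overlap of their volume forms, and proved that the Calabi energy controls the distance this defines. We then carried the resulting closeness down to the curvature scale, where it excludes both collapse and concentration of curvature.

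The argument depends on the dimension. The Monge--Amp\`ere barriers need the $L^n$ norm of the curvature, and only for $n=2$ is this the norm that the flow decreases. The constant $\epsilon$ comes from compactness and is not explicit. Classes whose extremal metrics have nonconstant scalar curvature are not covered, nor are the early times of a flow of large energy.

\begin{thebibliography}{99}

\bibitem{ACKPZ} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Pham and A. Zeriahi, \emph{Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}, Adv. Math. 222 (2009).

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{BB} R. Berman and B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).

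\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{K\"ahler--Einstein metrics and the K\"ahler--Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).

\bibitem{BDL1} R. Berman, T. Darvas and C. H. Lu, \emph{Convexity of the extended K-energy and the large time behavior of the weak Calabi flow}, Geom. Topol. 21 (2017).

\bibitem{BDL2} R. Berman, T. Darvas and C. H. Lu, \emph{Regularity of weak minimizers of the K-energy and applications to properness and K-stability}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).

\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991).

\bibitem{Caffarelli} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge--Amp\`ere equation}, Ann. of Math. 131 (1990).

\bibitem{CKNS} L. Caffarelli, J. J. Kohn, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second-order elliptic equations II}, Comm. Pure Appl. Math. 38 (1985).

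\bibitem{Calabi} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, 1982.

\bibitem{Chen} X. X. Chen, \emph{Space of K\"ahler metrics III}, Invent. Math. 175 (2009).

\bibitem{CC} X. X. Chen and J. Cheng, \emph{On the constant scalar curvature K\"ahler metrics (I)}, J. Amer. Math. Soc. 34 (2021).

\bibitem{CH1} X. X. Chen and W. He, \emph{On the Calabi flow}, Amer. J. Math. 130 (2008).

\bibitem{CH2} X. X. Chen and W. He, \emph{The Calabi flow on K\"ahler surfaces with bounded Sobolev constant (I)}, Math. Ann. 354 (2012).

\bibitem{CX} J. Cheng and Y. Xu, \emph{Interior $W^{2,p}$ estimate for small perturbations to the complex Monge--Amp\`ere equation}, Calc. Var. Partial Differential Equations 62 (2023).

\bibitem{Chrusciel} P. Chru\'sciel, \emph{Semi-global existence and convergence of solutions of the Robinson--Trautman (2-dimensional Calabi) equation}, Comm. Math. Phys. 137 (1991).

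\bibitem{CR} B. Clarke and Y. Rubinstein, \emph{Ricci flow and the metric completion of the space of K\"ahler metrics}, Amer. J. Math. 135 (2013).

\bibitem{Darvas} T. Darvas, \emph{The Mabuchi geometry of finite energy classes}, Adv. Math. 285 (2015).

\bibitem{DR} T. Darvas and Y. Rubinstein, \emph{Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. 30 (2017).

\bibitem{DM} C. De Lellis and S. M\"uller, \emph{Optimal rigidity estimates for nearly umbilical surfaces}, J. Differential Geom. 69 (2005).

\bibitem{DGL} E. Di Nezza, V. Guedj and C. H. Lu, \emph{Finite entropy vs finite energy}, Comment. Math. Helv. 96 (2021).

\bibitem{Donaldson} S. K. Donaldson, \emph{Conjectures in K\"ahler geometry}, in Strings and Geometry, Clay Math. Proc. 3, 2004.

\bibitem{HK} J. Hass and P. Koehl, \emph{A metric for genus-zero surfaces}, arXiv:1507.00798.

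\bibitem{HZ} W. He and Y. Zeng, \emph{The Calabi flow with rough initial data}, Int. Math. Res. Not. (2021).

\bibitem{Kol1} S. Ko\l odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. 180 (1998).

\bibitem{Kol2} S. Ko\l odziej, \emph{The Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem{KS} E. Kuwert and R. Sch\"atzle, \emph{The Willmore flow with small initial energy}, J. Differential Geom. 57 (2001).

\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Regularity scales and convergence of the Calabi flow}, J. Geom. Anal. 28 (2018).

\bibitem{LZZ} H. Li, L. Zhang and K. Zheng, \emph{Calabi flow with bounded $L^p$ scalar curvature}, preprint (2024).

\bibitem{Streets1} J. Streets, \emph{The long time behavior of fourth order curvature flows}, Calc. Var. Partial Differential Equations 46 (2013).

\bibitem{Streets2} J. Streets, \emph{Long time existence of minimizing movement solutions of Calabi flow}, Adv. Math. 259 (2014).

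\bibitem{Sz} G. Sz\'ekelyhidi, \emph{An Introduction to Extremal K\"ahler Metrics}, Amer. Math. Soc., 2014.

\bibitem{Tian} G. Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. 89 (1987).

\bibitem{TW} V. Tosatti and B. Weinkove, \emph{The Calabi flow with small initial energy}, Math. Res. Lett. 14 (2007).

\bibitem{Trudinger} N. Trudinger, \emph{On the regularity of generalized solutions of linear, non-uniformly elliptic equations}, Arch. Rational Mech. Anal. 42 (1971).

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
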